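\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{The mass spectrum of the Parisi solution of the\\ Sherrington--Kirkpatrick model near $T=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low temperature spectrum of the Hessian of the zero-field Sherrington--Kirkpatrick model at the Parisi solution. Crisanti and De Dominicis argued that this spectrum collapses onto two eigenvalues when the Parisi parameter satisfies $x\gg T$. We prove that it is instead a single interval $[0,1-\theta(T)]$, with $\theta(T)$ of exact order $T^2$, and that the Replicon masses at one value of $x$ with $T\ll x\ll1$ already fill $[0,1]$ in the limit. We find, up to absolute constants, the distance from $1$ of every Replicon mass and of the largest mass of every Longitudinal-Anomalous block. The $j$th longitudinal mass is of order $\min\{1,(\ln(1/T)/j)^2\}$, uniformly in $j$ and $T$. The estimates hold for all $x$, inside and outside the boundary layer, and use no scaling hypothesis.
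\end{abstract}

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK} and its solution by Parisi \cite{Parisi} are the starting point of the field theory of spin glasses. The Hessian of the replicated free energy plays two roles in that theory. Its sign decides whether the solution is stable \cite{AT}, and its eigenvalues, called masses, set the poles of the bare propagators.

Close to $T_c=1$ the masses are known explicitly \cite{DK,DKT}. They form two separated bands, a band of small masses that starts at zero and a band of large masses of order $T_c-T$. The block structure of the Hessian is known at all temperatures \cite{TDK}, and the Replicon masses were studied in \cite{Goltsev,KD}. For $T\to0$, Crisanti and De Dominicis \cite{CD,CDletter} distinguished a boundary layer $x\lesssim T$ from an outer region $x\gg T$. Using Pankov's scaling ansatz \cite{Pankov}, they concluded that in the outer region only two masses survive, $0$ and $\alpha-1\simeq0.575$, where $1-q_c\simeq\alpha T^2$ and $q_c$ is the largest overlap.

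Several rigorous results have appeared recently. Lopatto \cite{Lopatto} proved full replica symmetry breaking at every $T<1$, and Chen \cite{Chen} proved that $T^2<1-q_c<2T^2$. Chen, Issa and Mourrat \cite{CIM} proved a convexity theorem for centered Ising spins (see also \cite{Ho}). In our language its infinitesimal form says that the longitudinal masses do not exceed $1$.

Here we locate the whole spectrum at low temperature, with matching upper and lower bounds. The conclusion of \cite{CD} that the solution is stable is confirmed, but the collapse does not occur. The two bands widen and merge, and the spectrum converges to $[0,1]$ at the rate $T^2$. The largest longitudinal mass tends to $1$, and the number of longitudinal masses of order one grows like $\ln(1/T)$.

Section~\ref{sec:model} describes the Hessian and states the theorem. Section~\ref{sec:low} identifies the scale that governs the Parisi solution near $T=0$, and Section~\ref{sec:avg} estimates the spin averages that we need. Sections~\ref{sec:rep} and \ref{sec:LA} treat the Replicon and the Longitudinal-Anomalous (LA) Sectors, and Section~\ref{sec:end} concludes. The Appendices contain the block diagonalization, some monotonicity properties and a bound on the overlap density.

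\section{Free energy functional, Hessian and masses}\label{sec:model}

With $\beta=1/T$, the replicated functional of the SK model is
\[
-\frac{\beta^2}{2}\sum_{a<b}(Q^{ab})^2+\ln\operatorname{Tr}_s\exp\Big(\beta^2\sum_{a<b}Q^{ab}s^as^b\Big).
\]
Its second derivative, divided by $-\beta^2$, is the Hessian
\begin{equation}\label{hess}
\mathcal H^{ab;cd}=\delta_{(ab),(cd)}-\beta^2\big[\langle s^as^bs^cs^d\rangle-\langle s^as^b\rangle\langle s^cs^d\rangle\big].
\end{equation}
The normalization is that of \cite{CD}.

\subsection{The Parisi solution}

Let $x(q)$ be the right-continuous distribution function of the overlap, $q_c$ the largest overlap, and $\gamma=\beta x$. Primes on functions of $(q,y)$ denote derivatives in the field $y$. The Parisi equation and the associated diffusion \cite{SD} are
\begin{gather*}
\partial_q\Phi+\tfrac12(\Phi''+\gamma\Phi'^2)=0,\qquad \Phi(1,y)=T\ln\cosh\beta y,\\
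dX_q=\gamma(q)\Phi'(q,X_q)\,dq+dW_q,\qquad X_0=0 .
\end{gather*}
For $q\ge q_c$ we have $\gamma=\beta$ and $\Phi=T\ln\cosh\beta y+\beta(1-q)/2$. We use these formulas also for $q>1$. We write $\F_q$ for the filtration, and $\E_h$ for expectation when $X_0=h$.

Put $M=\Phi'$, $C=\Phi''$, $D=\Phi'''$, and write $M_q=M(q,X_q)$, and so on. At fixed $T$ the function $\Phi$ is even in $y$, $|M|<1$, $C>0$, and all $y$-derivatives of $M$ are bounded and continuous \cite{AC}. It\^o's formula gives
\begin{equation}\label{ito}
dM=C\,dW,\qquad dC=-\gamma C^2dq+D\,dW,\qquad dD=-3\gamma CD\,dq+D'dW .
\end{equation}
As $q\to\infty$, the martingale $M_q$ tends to a spin $\sigma=\pm1$, and $C_q,D_q\to0$. Hence
\begin{equation}\label{Crep}
C_q=\E\Big[\int_q^\infty\gamma(u)C_u^2\,du\,\Big|\,\F_q\Big].
\end{equation}
For $r\le k$ define
\[
U_k(r,y)=\E[C_k\,|\,X_r=y],\qquad \chi(k)=\E C_k .
\]
By \eqref{Crep}, $U_k$ decreases with $k$, and $0<U_k\le C$.

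We use two known facts about the Parisi solution at $T<1$.
\begin{itemize}
\item The measure $dx$ has support $[0,q_c]$ with $0<q_c<1$. It consists of a smooth density on $[0,q_c)$ and an atom at $q_c$ \cite[Theorem 1.1]{Lopatto}.
\item On the support, $\E M_q^2=q$ \cite[Theorem 5]{AC}.
\end{itemize}
Together with \eqref{ito} and \eqref{Crep} they give, for $0\le q\le q_c$,
\begin{equation}\label{marg}
\E M_q^2=q,\qquad \E C_q^2=1,\qquad \chi(q)=\int_q^1\gamma(u)\,du .
\end{equation}
In particular $C(0,0)=\chi(0)=1$, and $\chi$ is decreasing.

\subsection{The Replicon and Longitudinal-Anomalous Sectors}

We label the levels of the replica tree by their overlaps. Put $P^r(u,y)=\frac12\partial_y\E[M_r^2\,|\,X_u=y]$ for $u\le r$, and
\[
Z^r_u=\begin{cases}P^r(u,X_u),&u<r,\\ M_rC_u,&u\ge r.\end{cases}
\]
Thus $Z^r_u\,dW_u$ is the differential of the martingale $\E[M_r\sigma-\frac12M_r^2\,|\,\F_u]$. For a level $\kappa$, let $\gamma_\kappa=\gamma/2$ on $[0,\kappa)$ and $\gamma_\kappa=\gamma$ on $[\kappa,\infty)$, with $\gamma_\kappa(0-)=0$. The measure $\rho_\kappa=d\gamma_\kappa$ is positive and has mass $\beta$.

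\begin{proposition}
For a Parisi matrix with finitely many steps, continued to $n=0$ replicas, the Replicon masses are
\begin{equation}\label{rep}
\lambda(r;k,l)=1-\E\big[U_k(r,X_r)U_l(r,X_r)\big],\qquad r\le k,l .
\end{equation}
The LA masses are the eigenvalues of the self-adjoint operators on $L^2(\rho_\kappa)$ given by
\begin{gather}
(H_\kappa F)(r)=\Lambda_\kappa(r)F(r)+\int K_\kappa(r,s)F(s)\,\rho_\kappa(ds),\label{LA}\\
\Lambda_\kappa(r)=1-\E[C_rC_{r\vee\kappa}],\qquad
K_\kappa(r,s)=2\,\E\int_\kappa^\infty\gamma(u)Z^r_uZ^s_u\,du .\nonumber
\end{gather}
Here $r,s,k,l,\kappa$ run over the overlaps of the matrix.
\end{proposition}

This is the decomposition of \cite{TDK} with its entries evaluated. Expressions of the type \eqref{rep} go back to \cite{Goltsev,KD}. A derivation is given in Appendix~\ref{app:blocks}.

Formulas \eqref{rep} and \eqref{LA} do not refer to the number of steps. Evaluated at the Parisi solution, with all labels in $[0,q_c]$, they define the masses for infinitely many steps. As in \cite{CD}, the plateau at $q_c$ is a single level. The block $H_0$ is the longitudinal one. The \emph{spectrum} $\Sigma_T$ is the closure of the union of the values \eqref{rep} and the spectra of all the $H_\kappa$.

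\subsection{The result}

We write $f\lesssim g$ if $f/g$ is bounded by an absolute constant, and $f\asymp g$ if also $g\lesssim f$. Lemma~\ref{scale} below shows that
\[
\chi(q)\asymp\frac{T}{T+x(q)},\qquad T\le\chi(q_c)\le2T .
\]

\begin{theorem}
There are absolute constants $c,T_0>0$ such that the following holds for $0<T\le T_0$.
\begin{enumerate}
\item[(a)] $\Sigma_T=[0,1-\theta(T)]$, where $cT^2\le\theta(T)\le2T^2$.
\item[(b)] For all $0\le r\le k,l\le q_c$,
\[
c\,\frac{\chi(k)\chi(l)}{\chi(r)^2}\le1-\lambda(r;k,l)\le2\,\frac{\chi(k)\chi(l)}{\chi(r)^2}.
\]
The Replicon masses fill exactly $[0,1-\chi(q_c)^2]$. Those with a given $r$ fill an interval $[0,B(r)]$, where $1-B(r)\asymp(T+x(r))^2$.
\item[(c)] For each $\kappa\in[0,q_c]$, the top of the spectrum of $H_\kappa$ is a simple eigenvalue $\lambda_{\max}(\kappa)$, and
\[
cT\chi(\kappa)\le1-\lambda_{\max}(\kappa)\le T\chi(\kappa).
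\]
The rest of the spectrum lies in $[0,1-c\chi(\kappa)]$. The essential spectrum contains $[0,1-\chi(\kappa)]$, and $0$ is not an eigenvalue.
\item[(d)] $H_0$ is compact, and its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ satisfy
\[
\lambda_j\asymp\min\Big\{1,\Big(\frac{\ln\beta}{j}\Big)^2\Big\}\qquad\text{for all }j\ge1 .
\]
\end{enumerate}
\end{theorem}

\section{The Parisi solution near $T=0$}\label{sec:low}

The following properties are proved in Appendix~\ref{app:shape}. The monotonicity of $C$ and part (iii) are known \cite{Lopatto,Chen}.

\begin{lemma}\label{shape}
Let $0\le q\le k\le q_c$.
\begin{enumerate}
\item[(i)] $C(q,y)$ and $U_k(q,y)$ are nonincreasing in $|y|$, and $U_k/C$ is nondecreasing in $|y|$.
\item[(ii)] $C/(1-M^2)$ is nondecreasing in $|y|$ and is at least $\gamma(q)$.
\item[(iii)] For $q>0$, $X_q$ has density $e^{\gamma(q)\Phi(q,y)}\psi(q,y)$, with $\psi$ even and nonincreasing in $|y|$.
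\end{enumerate}
\end{lemma}

Write $\bar C(q)=C(q,0)$. Parts (i) and (ii) give
\begin{equation}\label{shape2}
\gamma\le\bar C,\qquad \bar C\,(1-M^2)\le C\le\bar C,\qquad |M|\ge\tanh(\bar C|y|).
\end{equation}
Part (ii) also shows that $e^{\gamma\Phi}\sqrt{1-M^2}$ is nonincreasing in $|y|$. In the variable $m=M(q,y)$ we have $dm=C\,dy$. Therefore the two measures
\begin{equation}\label{arcs}
Ce^{\gamma\Phi}\,dy\qquad\text{and}\qquad Ce^{\gamma\Phi}\psi\,dy
\end{equation}
have densities nonincreasing in $|m|$ with respect to the arcsine law $dm/(\pi\sqrt{1-m^2})$. By Chebyshev's correlation inequality, once normalized they give a nondecreasing function of $|m|$ at most its arcsine mean. The arcsine means of $m^2$ and $\artanh^2m$ are $1/2$ and $\pi^2/4$.

The next lemma extends Chen's estimate at $q=q_c$ \cite{Chen}, and the comparison on which it rests, to all $q$. It is a weak form of the scaling found by Pankov \cite{Pankov}, and it suffices for our purposes.

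\begin{lemma}\label{scale}
For $T<1$ and $0\le q\le q_c$,
\[
1\le\bar C\chi\le2,\qquad 1-q\le\chi^2\le4(1-q),\qquad
\frac{1+\gamma(q)}3\le\frac1{\chi(q)}\le8\big(1+\gamma(q-)\big).
\]
In particular $\gamma\chi\le2$ and $T\le\chi(q_c)\le2T$.
\end{lemma}

\begin{proof}
First, $1=\E C_q^2\le\bar C\chi$. For $q>0$ the second measure in \eqref{arcs} has mass $\chi$, so
\[
1=\E C_q^2\ge\bar C\,\E[C_q(1-M_q^2)]\ge\tfrac12\bar C\chi .
\]
At $q=0$ we have $\bar C\chi=1$. Thus $\gamma\chi\le\bar C\chi\le2$. Since $\bar C(q_c)=\beta$, the bounds on $\chi(q_c)$ follow.

Next, $1-q=\E(1-M_q^2)\le\chi/\bar C\le\chi^2$. Also $\chi(q_c)^2=\beta\chi(q_c)(1-q_c)\le2(1-q_c)$ and $-d\chi^2/dq=2\gamma\chi\le4$. Hence $\chi^2\le4(1-q)$.

The lower bound on $1/\chi$ follows from $\chi\le1$ and $\gamma\chi\le2$. If $q<8/9$, then $1/\chi\le3$. Otherwise put $q'=1-9(1-q)\ge0$. Then
\[
8(1-q)\gamma(q-)\ge\chi(q')-\chi(q)\ge\sqrt{1-q},
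\]
so $8\gamma(q-)\ge1/\chi(q)$.
\end{proof}

The lemma shows why the overlaps in the outer region cannot be replaced by $q_c$, as is done in \cite{CD}. The error is of order $T^2/x^2$, but \eqref{hess} multiplies it by $\beta^2$. For instance, the diagonal entry of the Hessian at overlap $r$ is $1-\beta^2(1-r^2)$, and $\beta^2(1-r^2)\asymp(T+x(r))^{-2}$ varies by an unbounded factor across that region.

\section{Spin averages}\label{sec:avg}

We use two standard tools. The first is Girsanov's formula. On an interval $[r,s]$, the law of $X$ has the following density with respect to Brownian motion started at the same point:
\begin{equation}\label{girs}
\exp\int_r^s\gamma\,d\Phi(u,X_u)=\exp\Big(\gamma(s)\Phi(s,X_s)-\gamma(r)\Phi(r,X_r)-\int_{(r,s]}\Phi(u,X_u)\,d\gamma(u)\Big).
\end{equation}
The second is reflection. Call a function of $y$ \emph{odd-positive} if it is odd and nonnegative for $y>0$. For such a function $f$, symmetry at the first zero of $X$ gives
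\begin{equation}\label{refl}
\E[f(X_s)\,|\,X_r=y]=\E[f(X_s);\ X\ne0\text{ on }[r,s]\,|\,X_r=y].
\end{equation}
This function of $y$ is again odd-positive.

\begin{lemma}\label{Ubound}
For $0\le r\le k\le q_c$,
\begin{equation}\label{conc}
\E\big[C_k;\,|X_r|\le3\chi(r)\big]\ge\tfrac59\chi(k),
\end{equation}
and for all $y$,
\begin{equation}\label{Ub}
\frac{\chi(k)}{\chi(r)}\,C(r,y)\lesssim U_k(r,y)\le\frac{2\chi(k)}{\chi(r)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\E[X_r^2C_k]\le4\chi(r)^2\chi(k)$, which implies \eqref{conc} by Markov's inequality. We may assume $r>0$.

By the variance of a finite even measure we mean that of its normalization. By \eqref{shape2} and the arcsine comparison, the measure $Ce^{\gamma\Phi}dy$ at level $k$ has variance at most $\pi^2/(4\bar C(k)^2)\le\pi^2\chi(k)^2/4$. By \eqref{girs}, the measure $U_ke^{\gamma\Phi}dy$ at level $r$ is obtained from it by heat flow for a time $k-r$, with killing $\Phi\,d\gamma$.

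Approximate the killing integral by Riemann sums. The evolution then alternates Gaussian convolutions, which add a total variance $k-r$, with multiplications by even functions that are nonincreasing in $|y|$. Such a multiplication cannot increase the variance, by Chebyshev's correlation inequality. The same applies to a last multiplication by $\psi(r,\cdot)$, which produces the measure $\E[C_k;X_r\in dy]$. Its variance is therefore at most $k-r+\pi^2\chi(k)^2/4\le4\chi(r)^2$.

Now let $0\le y\le3\chi(r)$. The drift of $X$ on $[r,1]$ contributes at most $\chi(r)$, and $1-r\ge\chi(r)^2/4$. With $G$ a standard Gaussian variable,
\[
1-M(r,y)^2\ge\E[1-M_1\,|\,X_r=y]\ge\PP(X_1\le0\,|\,X_r=y)\ge\PP(G\le-8).
\]
Hence $\PP(|X_r|\le3\chi(r))\lesssim\E(1-M_r^2)\le\chi(r)^2$. Since $U_k(r,\cdot)$ is largest at $0$, \eqref{conc} gives $U_k(r,0)\gtrsim\chi(k)/\chi(r)^2$.

Put $g=U_k/C$, which is smallest at $y=0$. Then $g(r,y)\ge U_k(r,0)/\bar C(r)\gtrsim\chi(k)/\chi(r)$, which is the lower bound in \eqref{Ub}. Also $\chi(k)=\E[C_r\,g(r,X_r)]\ge g(r,0)\chi(r)$. Therefore $U_k(r,y)\le\bar C(r)g(r,0)\le2\chi(k)/\chi(r)^2$.
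\end{proof}

\begin{lemma}\label{three}
Let $0\le r\le s\le k\le q_c$ and $\chi(r)\le A\chi(s)$. With constants depending only on $A$:
\begin{enumerate}
\item[(i)] if $r=0$, then $\partial_h\E_h[M_sC_k]\big|_{h=0}\gtrsim\chi(k)$;
\item[(ii)] if $r\ge1/2$, then $\E[M_rM_sC_k]\gtrsim\chi(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\chi(s)/4$. For $0<z<a$, \eqref{shape2} and Lemma~\ref{scale} give $z/a\lesssim M(s,z)\le1/2$ and $C(s,z)\gtrsim1/\chi(s)$. By \eqref{Ub}, the odd-positive function $MU_k$ satisfies
\[
M(s,z)U_k(s,z)\gtrsim\chi(k)\chi(s)^{-2}\sin(\pi z/a),\qquad0<z<a .
\]

On paths that stay in $(0,a)$ during $[r,s]$, the density \eqref{girs} is bounded below. To see this, write $\Phi(u,y)=\Phi(u,0)+\hat\Phi(u,y)$, where $0\le\hat\Phi\le a$ on these paths. The first term contributes $-\frac12\int_r^s\gamma\bar C\,du\ge-2A^2$ to the exponent. The second contributes at least $-\gamma(s)a\ge-1/2$.

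The sine is an eigenfunction of Brownian motion killed outside $(0,a)$, and $s-r\le\chi(r)^2\le16A^2a^2$. So \eqref{refl} gives
\begin{equation}\label{sine}
\E[M_sC_k\,|\,X_r=y]\gtrsim\chi(k)\chi(s)^{-2}\sin(\pi y/a),\qquad0<y<a .
\end{equation}
The left side vanishes at $y=0$. This proves (i).

For (ii), the product of $M(r,y)$ with the left side of \eqref{sine} is nonnegative for all $y$. On $J=[a/4,3a/4]$ it is $\gtrsim\chi(k)\chi(r)^{-2}$. It thus suffices to prove $\PP(X_r\in J)\gtrsim\chi(r)^2$.

Put $r'=2r-1\ge0$, so that $\chi(r)\le\chi(r')\le3\chi(r)$. By \eqref{conc} with both levels equal to $r'$,
\[
\PP\big(|X_{r'}|\le9\chi(r)\big)\ge\tfrac59\chi(r')/\bar C(r')\gtrsim\chi(r)^2 .
\]
From any such point, Brownian motion run for the time $r-r'\in[\chi(r)^2/4,\chi(r)^2]$ ends in $J$ with probability $p\gtrsim1$. The drift of $X$ on $[r',r]$ is at most $2/\chi(r)$. By Girsanov's formula and the Cauchy--Schwarz inequality, $X$ ends in $J$ with probability at least $e^{-4}p^2$.
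\end{proof}

\section{Replicon Sector}\label{sec:rep}

We prove part (b). Apply the upper bound in \eqref{Ub} to one factor in \eqref{rep} and average the other. Then apply the lower bound to both factors and use $\E C_r^2=1$. The result is
\[
\frac{\chi(k)\chi(l)}{\chi(r)^2}\lesssim\E[U_kU_l]\le2\,\frac{\chi(k)\chi(l)}{\chi(r)^2},
\]
where $U_k$ and $U_l$ are evaluated at $(r,X_r)$.

For fixed $r$, the mass $\lambda(r;k,l)$ is continuous and nondecreasing in $k$ and $l$, and $\lambda(r;r,r)=0$. These masses therefore fill $[0,B(r)]$, with $B(r)=\lambda(r;q_c,q_c)$. By Lemma~\ref{scale},
\[
1-B(r)\asymp\chi(q_c)^2/\chi(r)^2\asymp(T+x(r))^2 .
\]
Finally, Jensen's inequality gives $1-B(r)\ge\chi(q_c)^2$, with equality at $r=0$. This proves (b).

In particular, at a fixed small $x$ the Replicon band keeps a width $1-O(x^2)$ as $T\to0$.

\section{Longitudinal-Anomalous Sector}\label{sec:LA}

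Write $Z^F_u=\int Z^r_uF(r)\,\rho_\kappa(dr)$. Then
\begin{equation}\label{gram}
\langle F,H_\kappa F\rangle=\int\Lambda_\kappa F^2d\rho_\kappa+2\,\E\int_\kappa^\infty\gamma\,(Z^F_u)^2du .
\end{equation}
Since $\Lambda_\kappa(r)=\lambda(r;r,r\vee\kappa)\ge0$, the operator $H_\kappa$ is nonnegative.

The kernel is the Gram kernel of the vectors $\zeta^r=\sqrt{2\gamma(u)}\,Z^r_u\in L^2(du\otimes\PP)$, restricted to $u\ge\kappa$. For $r\le s$,
\begin{equation}\label{incr}
\|\zeta^r-\zeta^s\|^2\le2\,\E[(M_s-M_r)^2C_s]+2\gamma(s)\Var\big(\tfrac12(M_s-M_r)^2\big)\le\frac{8(s-r)}{\chi(s)} .
\end{equation}
The first term is the part $u>s$, by \eqref{Crep}. The second bounds the part $u<s$, by It\^o's isometry. The last step uses $\E(M_s-M_r)^2=s-r$ and $|M_s-M_r|\le2$.

It follows that $K_\kappa(r,s)$ is jointly continuous in $(\kappa,r,s)$. So $H_\kappa$ is multiplication by $\Lambda_\kappa$ plus a compact operator. On $[0,\kappa]$ the function $\Lambda_\kappa$ goes continuously from $1-\chi(\kappa)$ to $0$, and $\rho_\kappa$ has full support. By Weyl's theorem the essential spectrum contains $[0,1-\chi(\kappa)]$. Since $\Lambda_0=0$, the block $H_0$ is compact.

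Suppose that $H_\kappa F=0$. The part $u>q_c$ of \eqref{gram} equals $2\E[C_{q_c}(\int M_rF(r)\rho_\kappa(dr))^2]$, so the inner integral vanishes almost surely. Since $\E M_rM_s=r\wedge s$, its second moment is $\int_0^{q_c}(\int_{[u,q_c]}F\,d\rho_\kappa)^2du$. As $\rho_\kappa$ has no atom at $0$, we get $F=0$.

\subsection{A sum rule}

To reach the top of the spectrum we combine the sign of the kernel with the response to a uniform perturbation. In the longitudinal block, sign arguments of this kind appear in \cite{Panchenko,CIM}. Define
\[
w_\kappa(r)=\partial_h\E_h[Z^r_\kappa]\big|_{h=0}.
\]

\begin{lemma}\label{sum}
For every $T<1$ we have $H_\kappa1=1-w_\kappa$ and $\int w_\kappa\,d\rho_\kappa\le\chi(\kappa)$. Moreover, for $r\le s$,
\begin{equation}\label{pos}
K_\kappa(r,s)\ge2\,\E[M_rM_sC_{s\vee\kappa}]\ge0,\qquad
w_\kappa(r)\ge\partial_h\E_h[M_rC_{r\vee\kappa}]\big|_{h=0}\ge0 .
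\end{equation}
\end{lemma}

\begin{proof}
\emph{Signs.} Differentiating the backward equation gives
\[
P^r(u,y)=\E\big[M_rC_r\,e^{\int_u^r\gamma C}\,\big|\,X_u=y\big].
\]
Reflection at the first zero shows that $P^r(u,\cdot)$ is odd-positive, and that for $y>0$ it is at least $\E[M_rC_r\,|\,X_u=y]$. With \eqref{refl}, this proves the bounds on $w_\kappa$.

Also $\E[Z^r_uZ^s_u]\ge0$ for every $u$. Indeed, conditioning at time $u\wedge r$ turns it into the mean of a product of two odd-positive functions. Keeping only $u\ge s\vee\kappa$ in $K_\kappa$ and using \eqref{Crep} proves the bounds on $K_\kappa$.

\emph{The action on constants.} Let $I_u=\int_0^u\gamma\,dM$. Integrating \eqref{Crep} by parts gives
\[
C(u,y)+\gamma(u)M(u,y)^2=\beta-\E\Big[\int_{(u,\infty)}M_s^2\,d\gamma(s)\,\Big|\,X_u=y\Big].
\]
Hence $\int_{(u,\infty)}P^s\,d\gamma(s)=-D/2-\gamma MC$. For $u\ge\kappa$ we also have $\int_{[0,u]}M_s\,\rho_\kappa(ds)=\gamma(u)M_u-I_u+I_\kappa/2$. So for $F=1$ and $u\ge\kappa$,
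\begin{equation}\label{Z1}
Z^{F}_u=-\tfrac12\big(D_u+C_u(2I_u-I_\kappa)\big).
\end{equation}

Fix $r$. Let $G_u=(P^r)'(u,X_u)$ for $u<r$, and $G_u=M_rD_u$ for $u\ge r$. Then $dZ^r=-\gamma CZ^rdu+G\,dW$. The process $G$ has drift $-\gamma(2CG+DZ^r)$, and it jumps by $-C_r^2$ at $u=r$. Therefore
\[
\Theta_u=G_u+Z^r_u(2I_u-I_\kappa)
\]
has drift $2\gamma Z^r_uZ^F_u$ for $u\ge\kappa$. It tends to $0$ in $L^1$ as $u\to\infty$, because $I_u$ is bounded in $L^2$. Thus
\[
\int K_\kappa(r,s)\,\rho_\kappa(ds)=\mathbf 1_{r>\kappa}\,\E C_r^2-\E[G_\kappa+Z^r_\kappa I_\kappa].
\]
For a smooth functional $O$ of the path up to time $\kappa$, Girsanov's formula gives $\partial_h\E_hO=\E_h[\partial O+OI_\kappa]$. Here $\partial$ is the derivative under a rigid translation of the path. Taking $O=Z^r_\kappa$,
\[
w_\kappa(r)=\E[G_\kappa+Z^r_\kappa I_\kappa]+\mathbf 1_{r\le\kappa}\,\E[C_rC_\kappa].
\]
The sum of the last two displayed expressions is $1-\Lambda_\kappa(r)$. This proves $H_\kappa1=1-w_\kappa$.

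\emph{The mean of $w_\kappa$.} Formula \eqref{Z1} holds for any starting point $h$. Therefore
\[
\int w_\kappa\,d\rho_\kappa=-\tfrac12\partial_h\E_h[D_\kappa+C_\kappa I_\kappa]\big|_{h=0}=-\tfrac12U_\kappa''(0,0).
\]
By Lemma~\ref{shape}(i) and \eqref{shape2}, $U_\kappa(0,h)\ge\chi(\kappa)C(0,h)\ge\chi(\kappa)(1-h^2)$, with equality at $h=0$. Hence $-\frac12U_\kappa''(0,0)\le\chi(\kappa)$.
\end{proof}

The lemma expresses $1-H_\kappa$ as a Dirichlet form with nonnegative coefficients:
\begin{equation}\label{dir}
\langle F,(1-H_\kappa)F\rangle=\int w_\kappa F^2d\rho_\kappa+\frac12\iint K_\kappa(r,s)\big(F(r)-F(s)\big)^2\rho_\kappa(dr)\rho_\kappa(ds).
\end{equation}
Thus $H_\kappa\le1$. Taking $F=1$, whose squared norm is $\beta$, gives
\begin{equation}\label{toplow}
\sup\operatorname{spec}H_\kappa\ge1-T\chi(\kappa).
\end{equation}

\subsection{The large masses}

For $0<t\le\beta$ let $q_\kappa(t)=\inf\{q:\gamma_\kappa(q)\ge t\}$. This map sends Lebesgue measure to $\rho_\kappa$. Since $\gamma/2\le\gamma_\kappa\le\gamma$, Lemma~\ref{scale} gives
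\[
\chi(q_\kappa(t))\asymp\frac1{1+t},\qquad q_\kappa(t)>\tfrac12\quad\text{for }t>3 .
\]
Take $T\le1/24$, and choose the integer $L\ge2$ such that $b=2^{-L}\beta\in[3,6)$. Let $J_0=(0,b]$, and $J_i=(2^{i-1}b,2^ib]$ for $1\le i\le L$.

We apply Lemma~\ref{three} to \eqref{pos}, using $\chi(\kappa\vee s)\ge\chi(\kappa)\chi(s)$. In the variable $t$ this gives
\[
w_\kappa\gtrsim\chi(\kappa)\ \text{ on }J_0\cup J_1,\qquad
K_\kappa\gtrsim2^{-i}\chi(\kappa)\ \text{ on }J_i\times J_{i+1}\quad(1\le i<L).
\]
Put $f=F\circ q_\kappa$. Let $f_i$ and $v_i$ be its mean and variance on $J_i$, and let $d_i=f_{i+1}-f_i$. By \eqref{dir},
\[
\langle F,(1-H_\kappa)F\rangle\gtrsim\chi(\kappa)\,\mathcal D,\qquad
\mathcal D=\int_{J_0\cup J_1}f^2dt+\sum_{i=1}^{L-1}2^i(d_i^2+v_i+v_{i+1}).
\]
We have $2^{i/2}|f_i-f_L|\le\sum_{j\ge i}2^{-(j-i)/2}\,2^{j/2}|d_j|$. Young's inequality then gives $\sum_i2^i(f_i-f_L)^2\lesssim\mathcal D$. The Cauchy--Schwarz inequality gives $|f_L|\le|f_1|+\sum_i|d_i|\lesssim\mathcal D^{1/2}$. Consequently
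\[
\|F\|^2\lesssim\mathcal D+\beta f_L^2\lesssim\beta\,\mathcal D .
\]
The outer inequality shows that $H_\kappa\le1-cT\chi(\kappa)$. The first one shows that the form of $H_\kappa$ is at most $(1-c\chi(\kappa))\|F\|^2$ on the hyperplane $f_L=0$.

By the min-max principle, the spectrum above $1-c\chi(\kappa)$ consists of at most one simple eigenvalue. For $T<c$ this eigenvalue exists, by \eqref{toplow}. Part (c) is proved.

\subsection{The bands merge}

We prove part (a). Use $q_\kappa$ to write \eqref{LA} as an operator on the fixed space $L^2(0,\beta)$. The only new vectors are those with zero mean on the intervals where $q_\kappa$ is constant. These intervals correspond to the atoms at $\kappa$ and $q_c$, where $\Lambda_\kappa=0$. The new vectors are therefore annihilated, and the norm remains $\lambda_{\max}(\kappa)$.

Set $q_0(t)=q_c$ for $t>\beta$. Then $q_\kappa(t)$ is the point of $[q_0(t),q_0(2t)]$ closest to $\kappa$, so it is $1$-Lipschitz in $\kappa$. Since $\Lambda$ and $K$ are jointly continuous, the operators are norm continuous in $\kappa$. Hence $\lambda_{\max}$ is continuous.

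For $T\le c/4$, part (c) and $T\le\chi(q_c)\le2T$ give
\[
\lambda_{\max}(0)\le1-cT\le1-\chi(q_c)^2\le1-T\chi(q_c)\le\lambda_{\max}(q_c).
\]
So the range of $\lambda_{\max}$ is an interval containing the upper edge of the Replicon band. All other masses lie between $0$ and the maximum of $\lambda_{\max}$. It follows that $\Sigma_T=[0,1-\theta]$, where
\[
\theta=\min_\kappa\big(1-\lambda_{\max}(\kappa)\big)\in[cT\chi(q_c),T\chi(q_c)]\subset[cT^2,2T^2].
\]

\subsection{The longitudinal masses}

We prove part (d). Fix $\varepsilon=\min\{1/64,c/8\}$, with $c$ the constant obtained in Section~\ref{sec:rep}. Put $a_i=1-\varepsilon^{2i}$, and let $N$ be the largest index with $a_N\le q_c$. By Lemma~\ref{scale}, $\varepsilon^i\le\chi(a_i)\le2\varepsilon^i$ for $i\le N$. For $T_0$ small we have $N\ge4$ and $N\asymp\ln\beta$. Let $\nu\ge1$ be an integer.

\emph{Upper bound.} We have $H_0=V^*V$, where $VF=\int\zeta^rF(r)\,d\gamma(r)$. For $0\le i\le N$, cut $[a_i,a_{i+1}]\cap[0,q_c]$ into $\nu$ equal pieces. On each piece replace $\zeta^r$ by its value at the left end. This approximates $V$ by an operator of rank at most $m=\nu(N+1)$.

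On the $i$th interval $\gamma\lesssim\varepsilon^{-i}$ and $\chi\gtrsim\varepsilon^i$. By \eqref{incr}, the squared Hilbert--Schmidt error is
\[
\lesssim\sum_{i=0}^N\varepsilon^{-i}\,\frac{\varepsilon^{2i}}{\nu}\,\varepsilon^{-i}=\frac{N+1}{\nu}.
\]
Thus $\sum_{j>m}\lambda_j\lesssim N/\nu$, and $\lambda_{2m}\lesssim\nu^{-2}$. Together with $\lambda_j\le1$, this is the upper bound.

\emph{Lower bound.} For $0\le i\le N-2$ put
\[
S_i=[a_i,a_{i+1}],\qquad\Omega_i=\int_{a_{i+1}}^{a_{i+2}}\gamma C_u^2\,du,\qquad e_i(s)=\E[C_s\Omega_i]\quad(s\in S_i).
\]
By \eqref{Crep}, $e_i(s)=\E[C_sC_{a_{i+1}}]-\E[C_sC_{a_{i+2}}]$. Part (b) therefore gives
\[
1\ge e_i(s)\ge\frac{c\,\varepsilon^{i+1}-4\varepsilon^{i+2}}{\chi(s)}\gtrsim1 .
\]

Let $\varphi_i$ be Lipschitz and vanish outside the interior of $S_i$. Write $\partial_i$ for the derivative of a path functional in the direction $\varphi_i$. By \eqref{girs} and the Cameron--Martin formula,
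\[
\E[\partial_iO]=\E[O\,\delta_i],\qquad\delta_i=\int\dot\varphi_i\,dX+\int\varphi_iM\,d\gamma .
\]
Take $F=\sum_i\varphi_i$. The variable $Z^F_u$ is a function of $(u,X_u)$ plus $C_u\int_{[0,u]}M_sF(s)\,d\gamma(s)$. For $u\ge a_{i+1}$ the shift does not move $X_u$. Applying the formula to $O=Z^F_uC_u$ and to $O=\Omega_i\delta_i$ gives
\begin{align*}
\E\int_{a_{i+1}}^{a_{i+2}}\gamma\,Z^F_uC_u\delta_i\,du&=\int e_i\varphi_i^2\,d\gamma,\\
\E[\Omega_i\delta_i^2]&=\E\Omega_i\int\dot\varphi_i^2\,du+\int e_i\varphi_i^2\,d\gamma .
\end{align*}
Now use the Cauchy--Schwarz inequality on each of the disjoint intervals $(a_{i+1},a_{i+2})$ in \eqref{gram}. Since $\E\Omega_i\le\chi(a_{i+1})\le\varepsilon^i$,
\begin{equation}\label{CR}
\langle F,H_0F\rangle\gtrsim\sum_{i=0}^{N-2}\frac{\big(\int\varphi_i^2\,d\gamma\big)^2}{\varepsilon^i\int\dot\varphi_i^2\,du+\int\varphi_i^2\,d\gamma}.
\end{equation}

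It remains to choose the $\varphi_i$. By Lemma~\ref{scale}, the $d\gamma$-mass of $S_i$ is at least $\varepsilon^{-i-1}/16-3\varepsilon^{-i}\ge\varepsilon^{-i}$. By Lemma~\ref{dens} in Appendix~\ref{app:dens}, the density of $d\gamma$ on $S_i$ is $\lesssim\varepsilon^{-3i}$.

Cut $S_i$ into $\nu$ equal pieces. Each has mass $\lesssim\varepsilon^{-i}/\nu$. So at least $c'\nu$ of them have mass at least $\varepsilon^{-i}/(2\nu)$, for an absolute $c'>0$. On each such piece take a half wave $\varphi$ of a sine, with height $1$ and zeros at the ends. The density bound keeps half of the mass at a fixed relative distance from the ends. Therefore
\[
\int\varphi^2d\gamma\gtrsim\varepsilon^{-i}/\nu,\qquad
\varepsilon^i\int\dot\varphi^2du\lesssim\nu\varepsilon^{-i}\lesssim\nu^2\int\varphi^2d\gamma .
\]
The half waves have disjoint supports, so the last comparison holds on their span. By \eqref{CR}, $\langle F,H_0F\rangle\gtrsim\nu^{-2}\|F\|^2$ on a space of dimension at least $c'\nu(N-1)$. Choosing $\nu=\lceil j/(c'(N-1))\rceil$, the min-max principle gives the lower bound on $\lambda_j$. The Theorem is proved.

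\section{Summary and Conclusions}\label{sec:end}

At low temperature the masses of the Parisi solution fill one interval, which starts at $0$ and ends at a distance of order $T^2$ from $1$. The two separated bands found near $T_c$ have merged. One function, $\chi\asymp T/(T+x)$, controls the spectrum in the boundary layer and in the outer region alike.

This changes the picture of \cite{CD} in three ways. First, the Replicon band at $T\ll x\ll1$ has width close to $1$ rather than $0$. Second, the largest longitudinal mass is $1-O(T)$ rather than $\alpha-1+O(T)$. This is a property of the outer region, since the constant trial vector in \eqref{toplow} has only a fraction $\delta$ of its squared norm at $x<\delta$. Third, the LA blocks have no zero modes. Zero is an accumulation point of their masses, and the longitudinal block has of order $\ln(1/T)$ masses above any sufficiently small fixed threshold.

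The spectrum near $T=0$ therefore does not resemble that of a replica symmetric solution, and a loop expansion there has to retain a continuum of masses. Our results concern the replica Hessian in zero field. We have not determined the sharp constants, such as a limit of $\theta(T)/T^2$, nor the temperature at which the two bands first touch.

\appendix

\section{Block diagonalization}\label{app:blocks}

Consider box sizes $n=p_0,p_1,\dots,p_{R+1}=1$ and overlaps $Q_0<\dots<Q_R$. Then $\gamma=\beta p_{i+1}$ on $[Q_i,Q_{i+1})$, with $Q_{R+1}=\infty$. In this Appendix $r,i,j$ denote levels, $\F_r$ means $\F_{Q_r}$, and $a\cap b$ is the deepest level at which replicas $a$ and $b$ share a box.

Spin averages are averages over the tree of boxes \cite[Section 4]{CD}. A box at level $i$ carries the field $X_{Q_i}$, its sub-boxes evolve independently given that field, and the leaves carry the spins. Along a branch, $m_i=M_{Q_i}$ and $m_{R+1}=\sigma$ form a martingale, with increments $\Delta_i$.

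We first take integer box sizes and an arbitrary martingale of this kind. For fixed transition kernels the identities below are polynomial in the $p_i$. They can therefore be continued to $0=p_0<p_1<\dots<p_{R+1}=1$.

The quadratic form of \eqref{hess} is $\sum_{a<b}\phi_{ab}^2-\beta^2\Var S$, where $S=\sum_{a<b}\phi_{ab}s^as^b$. For $a\cap b=r$ write
\[
s^as^b=(s^a-m_r)(s^b-m_r)+Y^r(a)+Y^r(b),\qquad Y^r(a)=m_rs^a-\tfrac12m_r^2 .
\]
This splits $S$ as $S_2+S_1$, where
\[
S_1=\sum_{a,r}g_r(a)Y^r(a),\qquad g_r(a)=\sum_{b:\,a\cap b=r}\phi_{ab}.
\]
A term of $S_2$ is a product of centered variables from two sibling boxes. Any single branch misses one of these boxes, so $S_1$ and $S_2$ are uncorrelated. By the same conditioning, terms of $S_2$ from different pairs of siblings are uncorrelated.

Let $E_j$, for $j\ge1$, be the space of vectors that are constant on boxes of level $j$ and sum to zero on boxes of level $j-1$. In one box of level $r+1$, the covariance of the spins given $\F_r$ is $\sum_{r<i\le a\cap a'}\E[\Delta_i^2|\F_r]$. Its eigenvalues are
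\[
\eta_j=\sum_{i\ge j}p_i\,\E[\Delta_i^2\,|\,\F_r],\qquad j\ge r+1 .
\]
The eigenspace is the constants for $j=r+1$, and is $E_j$ for $j>r+1$. On each pair of siblings, $\sum\phi^2-\beta^2\Var S_2$ is thus diagonal in the tensor products of these spaces, with eigenvalues $1-\beta^2\E[\eta_i\eta_j]$. After continuation, \eqref{Crep} gives $\beta\eta_j=U_{Q_{j-1}}(Q_r,X_{Q_r})$.

The Replicon Sector is the space where all $g_r(a)$ vanish. There $S_1=0$, and we obtain \eqref{rep}.

Its orthogonal complement is the LA Sector. It is the orthogonal sum of the spaces of vectors $\phi_{ab}=F_{a\cap b}(v_a+v_b)/2$, with $v$ running over orthogonal bases of the $E_j$ and of the constants \cite{TDK}. For $v\in E_j$, counting gives
\[
g_r(a)=F_rv_a\times\begin{cases}(p_r-p_{r+1})/2,&r<j-1,\\ p_{j-1}/2-p_j,&r=j-1,\\ p_r-p_{r+1},&r\ge j.\end{cases}
\]
After continuation this is $-TF_rv_a\,\rho_\kappa(\{Q_r\})$, with $\kappa=Q_{j-1}$. Hence
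\[
\sum_{a<b}\phi_{ab}^2=\tfrac12\sum_{a,r}v_aF_r\,g_r(a)=-\tfrac T2|v|^2\int F^2d\rho_\kappa .
\]
On a pair of siblings at overlap $Q_r$, the vector $\phi$ is constant if $r\ge j-1$. Otherwise it is a sum of tensor products of a constant and a vector of $E_j$. Thus $\sum\phi^2-\beta^2\Var S_2$ gives the diagonal term $\Lambda_\kappa(Q_r)$.

Finally, $S_1=-T\sum_av_aY(a)$ with $Y=\int FY^rd\rho_\kappa$. Decompose $Y$ into its martingale increments $Y_i$. The sum of $v$ over a box of level $i<j$ is zero, so
\[
\Var S_1=T^2|v|^2\sum_{i\ge j}p_i\,\E Y_i^2=T^3|v|^2\,\E\int_\kappa^\infty\gamma\,(Z^F_u)^2du .
\]
Dividing the quadratic form by $-T|v|^2/2$ gives \eqref{gram}, which is the form of \eqref{LA}. At $n=0$, a constant $v$ gives the same block as $j=1$.

\section{Proof of Lemma~\ref{shape}}\label{app:shape}

We use the maximum principle on the half line. Suppose that $f$ is bounded, odd in $y$, and solves
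\[
\partial_qf+\tfrac12f''+bf'+Vf+\mathsf s=0
\]
with $b$ and $V$ bounded. If the terminal value and the source $\mathsf s$ are nonnegative for $y>0$, then so is $f$.

The coefficients below are bounded at fixed $T$. Indeed, for $q\le q_c$ the functions $C$, $U_k$ and their $y$-derivatives are $O(e^{-2\beta|y|})$. This is explicit for $\Phi(q_c,\cdot)$, and the Feynman--Kac formula propagates it by induction on the order of the derivative, because the drift is bounded. Also $C\ge U_{q_c}\ge c_Te^{-2\beta|y|}$ with $c_T>0$. Integrating $2MC$ from $|y|$ to $\infty$ shows that $1-M^2$ has the same order.

(i) The functions $-D$ and $-U_k'$ solve homogeneous equations of the above type. Their terminal values are $-D(q_c,\cdot)$ and $-D(k,\cdot)$. So first $-D$, and then $-U_k'$, is nonnegative for $y>0$. The ratio $g=U_k/C$ satisfies
\[
\partial_qg+\tfrac12g''+(\gamma M+D/C)g'-\gamma Cg=0,\qquad g(k,\cdot)=1 .
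\]
The equation for $g'$ has terminal value $0$ and source $-\gamma Dg$, which is nonnegative for $y>0$.

(ii) Put $\varrho=C/(1-M^2)=(\artanh M)'$. Since $\gamma$ is nondecreasing and $\E[\int_q^\infty C_u^2du\,|\,\F_q]=1-M_q^2$, \eqref{Crep} gives $\varrho\ge\gamma$. Differentiating the equation for $\artanh M$ gives
\[
\partial_q\varrho+\tfrac12\varrho''+(\gamma-2\varrho)M\varrho'-(1-M^2)\varrho^2(\varrho-\gamma)=0,\qquad\varrho(q_c,\cdot)=\beta .
\]
The equation for $\varrho'$ has terminal value $0$ and source $2MC\varrho^2(\varrho-\gamma)$, which is nonnegative for $y>0$.

(iii) By \eqref{girs}, $\psi(q,\cdot)$ is the density of Brownian motion killed at the rate $\Phi\,d\gamma$. Since $\Phi$ is even and convex, Pr\'ekopa's theorem \cite{Prekopa}, applied to Riemann sums, shows that $\psi$ is even and log-concave. It is therefore nonincreasing in $|y|$.

\section{A bound on the overlap density}\label{app:dens}

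\begin{lemma}\label{dens}
If $1-q\ge8(1-q_c)$, then $\dot\gamma(q)\lesssim\chi(q)^{-3}$.
\end{lemma}

\begin{proof}
Differentiating $\E C_q^2=1$ twice gives the standard identities
\begin{equation}\label{ward}
\E D^2=2\gamma\,\E C^3,\qquad
2\dot\gamma\,\E C^3=\E\big[D'^2-12\gamma CD^2+6\gamma^2C^4\big].
\end{equation}
Write $\chi=\chi(q)$. The Cauchy--Schwarz inequality gives $\E C_q^3\ge1/\chi$, and $\gamma^2\E C_q^4\le\gamma^2\bar C^2\lesssim\chi^{-4}$. So it suffices to prove $\E D_q'^2\lesssim\chi^{-4}$.

Put $\tau=(1-q)/4\asymp\chi^2$. The interval $[q,q+2\tau]$ lies in $[0,q_c)$. On it $\gamma,\bar C\lesssim1/\chi$, so that $\int\gamma C\,du\lesssim1$, and $\E D^2\lesssim\chi^{-2}$ by \eqref{ward}.

Let $u\in[q,q+\tau]$ and $t\in[u,u+\tau]$. By \eqref{ito}, $D_u=\E[D_te^{3\int_u^t\gamma C}\,|\,\F_u]$. Squaring and averaging over $t$,
\[
D_u^2\lesssim\frac1\tau\,\E\Big[\int_u^{u+\tau}D_t^2\,dt\,\Big|\,\F_u\Big]
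\le\frac1\tau\,\E\Big[C_{u+\tau}^2+2\int_u^{u+\tau}\gamma C_t^3\,dt\,\Big|\,\F_u\Big]\lesssim\chi^{-4}.
\]
Hence $\E D_u^4\lesssim\chi^{-6}$. The process $D'$ has drift $-4\gamma CD'-3\gamma D^2$. The same argument gives, for $t\in[q,q+\tau]$,
\[
\E D_q'^2\lesssim\E D_t'^2+\tau\int_q^{q+\tau}\gamma^2\,\E D_u^4\,du\lesssim\E D_t'^2+\chi^{-4}.
\]
Finally, by \eqref{ito},
\[
\int_q^{q+\tau}\E D_t'^2\,dt\le\E D_{q+\tau}^2+6\int_q^{q+\tau}\gamma\,\E[C_tD_t^2]\,dt\lesssim\chi^{-2}.
\]
Averaging over $t$ completes the proof.
\end{proof}

\end{document}
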